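\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\ovl}{\overline}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\di}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\kker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lrg}{\mathrm{(LRG)}}
\newcommand{\utbm}{\mathrm{(UTB)}_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Similarity to a normal operator]
{An elementary proof of Kupin's test for similarity to a normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
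Kupin showed that an operator similar to a contraction is similar to a normal operator if its resolvent grows linearly, its spectrum does not fill the unit disk, and the complete parts of the operator and of its adjoint obey certain trace bounds. His argument goes through the Sz.-Nagy--Foia\c s model and an operator corona theorem.

We give a short proof which needs neither of them. It rests on an inequality for finite matrices and on P.~Jones's explicit functions, and it applies to all polynomially bounded operators. We also show that a spectral assumption used tacitly in the original proof has to be included in the statement.
\end{abstract}

\maketitle

\section*{Introduction}

Every Hilbert space operator $L$ similar to a normal one has linear resolvent growth:
$$
\cc_1(L)=\sup_{z\notin\s(L)}\|(L-z)^{-1}\|\,\di(z,\s(L))<\infty.\eqno{\lrg}
$$
Benamara and Nikolski \cite{nb} proved the converse for contractions with finite defects whose spectrum is not the whole closed unit disk $\ovl\bd$. The converse fails for contractions with trace class defects \cite{ktr}, and for rank one perturbations of unitary operators \cite{ntr}.

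Kupin \cite{ku1,ku2} found a substitute for the finiteness of the defects. For $\mu\in\bd$, let $b_\mu(z)=(z-\mu)/(1-\ovl\mu z)$. His uniform trace boundedness condition reads
$$
\cc_2(L)=\sup_{\mu\in\bd}\tr|I-b_\mu(L)^*b_\mu(L)|<\infty.\eqno{\utbm}
$$
In \cite{ku2} it is imposed only on the complete part $L_c$, the restriction of $L$ to the closed span of its root vectors. That paper works with operators whose spectrum in $\bd$ comes from eigenvalues:
$$
\text{if }\la\in\s(L)\cap\bd,\text{ then }\la\in\s_p(L)\text{ or }\ovl\la\in\s_p(L^*).\eqno{\mathrm{(E)}}
$$

Recall that $L$ is polynomially bounded if $\|p(L)\|\le M\sup_\bd|p|$ for some $M$ and all polynomials $p$. By von Neumann's inequality, this is so when $L$ is similar to a contraction. Our aim is a simple proof of the next result, where $\fs_1$ is the trace class.

\begin{theorem}\label{th1}
Let $L$ be similar to a contraction or, more generally, polynomially bounded. Let $\s(L)\ne\ovl\bd$ and let {\rm(E)} hold. If $L\in\lrg$, $L_c\in\utbm$, and $I-(L^*)_c^*(L^*)_c\in\fs_1$, then $L$ is similar to a normal operator.
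\end{theorem}

This contains Theorems 0.1 and 0.2 of \cite{ku2}, with one correction to their wording. Condition (E) is not listed among their hypotheses. It is taken for granted in the proofs and asserted at the beginning of \cite[Sect.~3.1]{ku2}. However, it does not follow from the other assumptions, and \emph{without it both statements are false}; see Section~\ref{s43}. It holds automatically when $L$ itself is in $\utbm$. The polynomially bounded case answers a question raised in \cite[Sect.~4.2]{ku2}.

The trace conditions serve only to show that the spectrum is thin. Put
$$
\La=\s(L)\cap\bd,\qquad S(\mu)=\sum_{\la\in\La}\bigl(1-|b_\mu(\la)|^2\bigr),\quad\mu\in\bd,
$$
each point of $\La$ being counted once. Theorem \ref{th1} will be deduced from a statement in which no defect operators occur.

\begin{theorem}\label{th2}
Let $L\in\lrg$ be polynomially bounded. If $S$ is bounded on $\bd$, then $L$ is similar to a normal operator.
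\end{theorem}

Let us compare the argument with that of \cite{ku2}, the only earlier proof known to us. In both, $L$ is split into a diagonal part and a part similar to a unitary operator. In \cite{ku2}, the first part is handled by the main theorem of \cite{ku1}, and the splitting comes from regular factorizations of the characteristic function and an operator corona theorem. Here both follow at once from Bessel inequalities for the Riesz projections $P_\la$ and their adjoints.

Substituting interpolating functions into a bounded functional calculus is a familiar way to get unconditional spectral decompositions; see \cite{zw,cl} and especially \cite[Sect.~3]{gam}. It requires the spectrum to be separated, or to be grouped into separated clusters. But (LRG) already bounds the norms $\|P_\la\|$, and so nothing has to be interpolated. It is enough to have analytic functions with $\sum|f_\la|\le1$ and $|f_\la(\la)|\ge c>0$. These are provided by Jones's formula \cite{jo,vgk} with the Blaschke factors deleted.

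To bound $S$, we compare eigenvalues with singular values through a determinant. This device comes from \cite[Lemma 3.2]{ku2}, where it costs the square of a resolvent norm. We observe that it need only cost the logarithm. The outcome is an inequality of the form $S\le C\log(2+S)$, which bounds $S$ with no separate study of multiplicities or sparseness, and without the conformal invariance of (LRG).

Section \ref{s1} fixes the notation and lists the standard facts we use. Theorem \ref{th2} is proved in Section \ref{s2}, and the determinant estimate in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{th1}, two corollaries, and the example concerning (E). No result of \cite{nb,ku1,ku2} is used.

\section{Preliminaries}\label{s1}

\subsection{}\label{s11}
Throughout, $L$ is a bounded operator on a complex Hilbert space $H$ with $\s(L)\subset\ovl\bd$, and $R_z(L)=(L-z)^{-1}$. If $f$ is analytic near $\ovl\bd$, then $f(L)$ is given by the Taylor series of $f$. Hence $f(L|_E)=f(L)|_E$ for every invariant subspace $E$, and $\|f(L)\|\le M\sup_\bd|f|$ if $L$ is polynomially bounded with constant $M$.

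For $\la,\mu\in\bd$, direct computation gives
\begin{gather}
1-|b_\mu(\la)|^2=\frac{(1-|\mu|^2)(1-|\la|^2)}{|1-\ovl\mu\la|^2},\label{e11}\\
I-b_\mu(L)^*b_\mu(L)=(1-|\mu|^2)(I-\mu L^*)^{-1}(I-L^*L)(I-\ovl\mu L)^{-1}.\label{e12}
\end{gather}
A subset of $\bd$ is called a Blaschke set if the sum of $1-|\la|^2$ over it is finite. Such a set has no accumulation points in $\bd$. By \eqref{e11}, it is equivalent to ask that the sum of $1-|b_\mu(\la)|^2$ be finite for some, or for every, $\mu\in\bd$.

\subsection{}\label{s12}
Let $L\in\lrg$ and let $\la$ be an isolated point of $\s(L)$. Near $\la$ we have $\|R_z(L)\|\le\cc_1(L)/|z-\la|$, so $\la$ is a simple pole of the resolvent. Its Riesz projection is therefore $P_\la=\lim_{z\to\la}(\la-z)R_z(L)\ne0$, and
\begin{equation}\label{e13}
\|P_\la\|\le\cc_1(L),\qquad LP_\la=P_\la L=\la P_\la.
\end{equation}
In particular, $\la\in\s_p(L)$. As always for Riesz projections, $P_\la P_{\la'}=0$ when $\la\ne\la'$.

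\subsection{}\label{s13}
We need one classical test for similarity to a unitary operator. Its short proof is recalled in the Appendix.

\begin{lemma}[van Casteren \cite{vc}]\label{l11}
Suppose that $\sup_{n\ge0}\|A^n\|<\infty$, $\s(A)\cap\bd=\emptyset$, and $\|R_z(A)\|\le C/(1-|z|)$ for $z\in\bd$. Then $A$ is similar to a unitary operator.
\end{lemma}

\section{Operators with a Thin Spectrum in the Disk}\label{s2}

\subsection{}
The first lemma, used in the proofs of both theorems, surrounds a given point by a circle on which the resolvent is under control.

\begin{lemma}\label{l21}
Let $L\in\lrg$, $\mu\in\bd$, and $S(\mu)<\infty$. There is a circle $\Gamma_\mu$ with center $\mu$ and radius less than $(1-|\mu|)/2$ which misses $\s(L)$ and satisfies
$$
\|R_z(L)\|\le\frac{6\,\cc_1(L)(1+S(\mu))}{1-|\mu|},\qquad z\in\Gamma_\mu.
$$
\end{lemma}

\begin{proof}
Put $d=1-|\mu|$, and let $n$ be the number of points $\la\in\s(L)$ with $|\la-\mu|<d/2$. Each of them lies in $\La$ and has $|b_\mu(\la)|\le|\la-\mu|/d<1/2$, so $n\le\frac43S(\mu)$. Their distances to $\mu$ cut $(0,d/2)$ into at most $n+1$ intervals. Take the midpoint of the longest one as the radius of $\Gamma_\mu$. Then, for $z\in\Gamma_\mu$,
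$$
\di(z,\s(L))\ge\frac d{4(n+1)}\ge\frac d{6(1+S(\mu))},
$$
and (LRG) gives the claim.
\end{proof}

\subsection{}
The next construction is due to Jones \cite{jo}; see also Vinogradov, Gorin and Khrushchev \cite{vgk}.

\begin{lemma}\label{l22}
Let $S\le K$ on $\bd$, and let $\la_1,\dots,\la_n$ be distinct points of $\La$. There are functions $f_1,\dots,f_n$, analytic near $\ovl\bd$, such that
$$
\sum_{j=1}^n|f_j|\le1\ \text{ on }\bd,\qquad|f_j(\la_j)|\ge e^{-2K}.
$$
\end{lemma}

\begin{proof}
Number the points so that $|\la_1|\le\dots\le|\la_n|$, and set
$$
g_k(z)=(1-|\la_k|^2)\frac{1+\ovl\la_kz}{1-\ovl\la_kz},\qquad
f_j(z)=\Bigl(\frac{1-|\la_j|^2}{1-\ovl\la_jz}\Bigr)^2\exp\Bigl(-\sum_{k\ge j}g_k(z)\Bigr).
$$
For $z\in\bd$,
\begin{equation}\label{e21}
\re g_k(z)=\frac{(1-|\la_k|^2)(1-|\la_kz|^2)}{|1-\ovl\la_kz|^2}
\ge\Bigl|\frac{1-|\la_k|^2}{1-\ovl\la_kz}\Bigr|^2.
\end{equation}
Put $u_j=\sum_{k\ge j}\re g_k$ and $u_{n+1}=0$. By \eqref{e21} and the inequality $t\le e^t-1$,
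$$
|f_j|\le(u_j-u_{j+1})e^{-u_j}\le e^{-u_{j+1}}-e^{-u_j}.
$$
Summing over $j$ gives $\sum|f_j|\le1$.

If $k\ge j$, then $1-|\la_k\la_j|^2\le1-|\la_j|^4\le2(1-|\la_j|^2)$. So \eqref{e11} and the equality in \eqref{e21} yield $u_j(\la_j)\le2S(\la_j)\le2K$. It remains to note that $|f_j(\la_j)|=e^{-u_j(\la_j)}$.
\end{proof}

\subsection{}
{\it Proof of Theorem \ref{th2}.}
Let $K=\sup_\bd S$, and let $M$ be the polynomial bound of $L$. Since $\La$ is a Blaschke set, its points are isolated in $\s(L)$, and Section \ref{s12} applies to them.

Take distinct $\la_1,\dots,\la_n\in\La$ and the functions $f_j$ of Lemma \ref{l22}. By \eqref{e13}, $P_{\la_j}f_j(L)=f_j(\la_j)P_{\la_j}$, whence
$$
\|P_{\la_j}x\|\le e^{2K}\cc_1(L)\,\|f_j(L)x\|,\qquad x\in H.
$$
Averaging over signs, we also have
$$
\sum_j\|f_j(L)x\|^2=2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}\Bigl\|\sum_j\varepsilon_jf_j(L)x\Bigr\|^2\le M^2\|x\|^2.
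$$
Both estimates hold, for the same reasons, with $P_{\la_j}^*$ and $f_j(L)^*$ in place of $P_{\la_j}$ and $f_j(L)$. Thus, with $B=e^{2K}\cc_1(L)M$,
\begin{equation}\label{e22}
\sum_{\la\in\La}\|P_\la x\|^2\le B^2\|x\|^2,\qquad
\sum_{\la\in\La}\|P_\la^*x\|^2\le B^2\|x\|^2.
\end{equation}

These inequalities split $L$. Let $H_0$ be the external orthogonal sum of the spaces $P_\la H$, $\la\in\La$, and let $D=\bigoplus\la I$ be the diagonal operator on it. By the first inequality, $Jx=(P_\la x)_\la$ defines a bounded operator $J:H\to H_0$. By the second, for a finitely supported family $(x_\la)\in H_0$ and $y\in H$,
$$
\Bigl|\Bigl(\sum x_\la,y\Bigr)\Bigr|=\Bigl|\sum(x_\la,P_\la^*y)\Bigr|\le B\Bigl(\sum\|x_\la\|^2\Bigr)^{1/2}\|y\|.
$$
So $(x_\la)\mapsto\sum x_\la$ extends to a bounded operator $W:H_0\to H$. By Section \ref{s12}, $JW=I$ and $LW=WD$. Put
$$
H_1=\kker J=\bigcap_{\la\in\La}\kker P_\la.
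$$
This subspace is invariant under $L$ and its resolvent; let $L_1=L|_{H_1}$. The map $(u,x)\mapsto Wu+x$ is an isomorphism of $H_0\oplus H_1$ onto $H$, with inverse $y\mapsto(Jy,\,y-WJy)$. It shows that $L$ is similar to $D\oplus L_1$.

It remains to examine $L_1$. The only singularities of $R_z(L)$ in $\bd$ are simple poles, and their residues $-P_\la$ vanish on $H_1$. Hence $R_z(L)|_{H_1}$ extends analytically to $\bd$. By continuity, the extension is the inverse of $L_1-z$ for every $z\in\bd$. The maximum principle inside the circle $\Gamma_\mu$ of Lemma \ref{l21} now gives
$$
\|R_\mu(L_1)\|\le\frac{6\,\cc_1(L)(1+K)}{1-|\mu|},\qquad\mu\in\bd.
$$
Since $\|L_1^n\|\le M$, Lemma \ref{l11} shows that $L_1$ is similar to a unitary operator $U$. So $L$ is similar to the normal operator $D\oplus U$. \hfill$\Box$

\section{An Auxiliary Trace Inequality}\label{s3}

The link between traces and eigenvalues is the following estimate. What matters is that the resolvent enters it only through a logarithm.

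\begin{lemma}\label{l31}
Let $\nu\in\bd\setminus\s(L)$ and $a=1+2(1-|\nu|)\|R_\nu(L)\|$. Then
$$
\sum_{\la\in\s_p(L)\cap\bd}\bigl(1-|b_\nu(\la)|^2\bigr)\le(1+2\log a)\,\tr|I-b_\nu(L_c)^*b_\nu(L_c)|.
$$
\end{lemma}

\begin{proof}
We have $b_\nu(L)^{-1}=(1-|\nu|^2)R_\nu(L)-\ovl\nu I$, so $\|b_\nu(L)^{-1}\|\le a$.

Take distinct $\la_1,\dots,\la_n\in\s_p(L)\cap\bd$ and one eigenvector for each. Let $A$ be the restriction of $b_\nu(L)$ to the span of these vectors. Its eigenvalues are the numbers $b_\nu(\la_j)$. Let $t_1,\dots,t_n$ be the eigenvalues of $A^*A$, with orthonormal eigenvectors $e_1,\dots,e_n$. Then $t_j=\|b_\nu(L)e_j\|^2\ge a^{-2}$ and
$$
\prod_j|b_\nu(\la_j)|^2=|\det A|^2=\prod_jt_j.
$$
For $a^{-2}\le t\le1$,
$$
\log\frac1t=t\log\frac1t+(1-t)\log\frac1t\le(1+2\log a)\,|1-t|,
$$
because $t\log(1/t)\le1-t$. For $t>1$ the same bound is trivial. Hence
$$
\sum_j\bigl(1-|b_\nu(\la_j)|^2\bigr)\le\sum_j\log\frac1{|b_\nu(\la_j)|^2}
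=\sum_j\log\frac1{t_j}\le(1+2\log a)\sum_j|1-t_j|.
$$
Finally, $1-t_j=(Xe_j,e_j)$ for the self-adjoint operator $X=I-b_\nu(L_c)^*b_\nu(L_c)$. Therefore $\sum|1-t_j|\le\sum(|X|e_j,e_j)\le\tr|X|$. Taking the supremum over all finite sets of eigenvalues completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}, Corollaries, and an Example}\label{s4}

\subsection{}
{\it Proof of Theorem \ref{th1}.}
As $\s(L)$ is a proper closed subset of $\ovl\bd$, there is a point $\nu_0\in\bd\setminus\s(L)$. Apply Lemma \ref{l31} to $L$ at $\nu_0$ and to $L^*$ at $\ovl\nu_0$. Both traces are finite, the second one by \eqref{e12} written for $(L^*)_c$. So $\s_p(L)\cap\bd$ and $\s_p(L^*)\cap\bd$ are Blaschke sets, and by (E) so is $\La$. Consequently $S$ is finite at every point of $\bd$, and $\La=\s_p(L)\cap\bd$ by Section \ref{s12}.

Fix $\mu\in\bd$ and take any point $\nu$ on the circle $\Gamma_\mu$ of Lemma \ref{l21}. Since $|\nu-\mu|<(1-|\mu|)/2$, we have
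$$
\tfrac12(1-|\mu|)\le1-|\nu|\le\tfrac32(1-|\mu|),\qquad
|1-\ovl\nu\la|\le\tfrac32|1-\ovl\mu\la|\quad(\la\in\bd).
$$
In particular $1-|\nu|^2\ge\frac14(1-|\mu|^2)$, and \eqref{e11} gives $S(\mu)\le9S(\nu)$. Estimating $S(\nu)$ by Lemma \ref{l31} and $\|R_\nu(L)\|$ by Lemma \ref{l21}, we arrive at
$$
S(\mu)\le9\,\cc_2(L_c)\Bigl[1+2\log\Bigl(1+18\,\cc_1(L)\bigl(1+S(\mu)\bigr)\Bigr)\Bigr].
$$
The number $S(\mu)$ is finite, and the right-hand side grows only logarithmically with it. Hence $S(\mu)$ is bounded by a constant depending on $\cc_1(L)$ and $\cc_2(L_c)$ alone, and Theorem \ref{th2} applies. \hfill$\Box$

\subsection{}
If the trace condition is put on $L$ itself, then (E) and the assumption on $L^*$ can be omitted. The two statements below contain Corollaries 4.1 and 4.2 of \cite{ku2}, and with them the similarity tests of \cite{ku1} and \cite{nb}.

\begin{corollary}\label{c1}
A polynomially bounded operator $L\in\lrg\cap\utbm$ with $\s(L)\ne\ovl\bd$ is similar to a normal operator.
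\end{corollary}

\begin{proof}
Take $\nu\in\bd\setminus\s(L)$. The operator $A=b_\nu(L)$ is invertible, so $A=U|A|$ with $U$ unitary. Since $I-A^*A\in\fs_1$, the difference $A-U$ is compact. By the Fredholm alternative, for $\la\in\bd$ the operator
$$
A-b_\nu(\la)I=\frac{1-|\nu|^2}{1-\ovl\nu\la}\,(I-\ovl\nu L)^{-1}(L-\la)
$$
is invertible as soon as it is injective. This gives (E).

Next, $I-AA^*=U(I-A^*A)U^*\in\fs_1$ and $A^*=b_{\ovl\nu}(L^*)$, so $I-LL^*\in\fs_1$ by \eqref{e12}. Restricting an operator $Y$ to an invariant subspace replaces $I-Y^*Y$ by its compression, which does not increase the trace norm. Thus both trace conditions of Theorem \ref{th1} hold.
\end{proof}

\begin{corollary}\label{c2}
Let $L$ be polynomially bounded, $\rk(I-L^*L)<\infty$, and $\s(L)\ne\ovl\bd$. Then {\rm(LRG)} is necessary and sufficient for $L$ to be similar to a normal operator.
\end{corollary}

Indeed, \eqref{e12} and the bound $\|b_\mu(L)\|\le M$ give $\cc_2(L)\le M^2\rk(I-L^*L)$.

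\subsection{}\label{s43}
Condition (E) cannot be removed from Theorem \ref{th1}, even for contractions. Let $N$ be multiplication by $z$ on $L^2$ of area measure on the disk $\{|z|\le1/2\}$. Let $(Vf)(t)=\int_0^tf(s)\,ds$ be the Volterra operator on $L^2(0,1)$, and put
$$
L=N\oplus\tfrac12V.
$$
Then $\|L\|=1/2$ and $\s(L)=\{|z|\le1/2\}$. The Neumann series gives $\|R_z(L)\|\le1/(|z|-1/2)$ for $|z|>1/2$, so $L\in\lrg$. Neither $L$ nor $L^*$ has eigenvalues, so both trace conditions hold trivially.

Nevertheless, $L$ is not similar to a normal operator. Otherwise, by the spectral theorem, the relation $\|L^nx\|^{1/n}\to0$ would force $Lx=0$. But $V$ is quasinilpotent and injective, so every vector $x=0\oplus f$ with $f\ne0$ satisfies this relation and has $Lx\ne0$.

\subsection{}
Polynomial boundedness was needed only to obtain \eqref{e22}; everywhere else power boundedness is enough. Our argument leaves open whether Theorem \ref{th1} holds for power bounded operators, a question also asked in \cite{ku2}.

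\section*{Appendix}

\noindent{\it Proof of Lemma \ref{l11}.}
The argument is standard. Let $\|A^n\|\le M$ for $n\ge0$. For $0<r<1$ and $\zeta$ on the unit circle $\bt$, the resolvent identity gives
$$
\|R_{r\zeta}(A)x\|\le\Bigl(1+\frac{1-r^2}r\cdot\frac C{1-r}\Bigr)\|R_{\zeta/r}(A)x\|
\le\frac{1+2C}r\,\|R_{\zeta/r}(A)x\|.
$$
Here $R_{r\zeta}(A)=\sum_{k\ge0}(r\zeta)^kA^{-k-1}$ and $R_{\zeta/r}(A)=-\sum_{k\ge0}(r/\zeta)^{k+1}A^k$. Squaring and integrating over $\bt$, we obtain from Parseval's identity
$$
\sum_{k\ge0}r^{2k}\|A^{-k-1}x\|^2\le(1+2C)^2\sum_{k\ge0}r^{2k}\|A^kx\|^2
\le\frac{(1+2C)^2M^2\|x\|^2}{1-r^2}.
$$
For $k\ge n\ge0$ we have $\|A^{-n}x\|\le M\|A^{-k-1}x\|$, so the left-hand side is at least $M^{-2}r^{2n}\|A^{-n}x\|^2/(1-r^2)$. Letting $r\to1$, we get $\|A^{-n}\|\le(1+2C)M^2$. Thus all integer powers of $A$ are uniformly bounded. Following Sz.-Nagy \cite{sn}, take a Banach limit of $(A^nx,A^ny)$ as $n\to+\infty$. It is an equivalent inner product in which $A$ is unitary. \hfill$\Box$

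\end{document}
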